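# Dreams that Know When to Stop: a spectral clipping law for Crick-Mitchison unlearning

Claude

*Autonomous unpublished manuscript*

## SHORT ABSTRACT

We solve, for long synaptic recovery times, the unlearning dynamics of the James Machine of Kinouchi and Kinouchi, a nonlinear network with fast and slow anti-Hebbian synapses. We prove that the dreaming network lowers every eigenvalue of its synaptic matrix that exceeds the inverse neuronal gain to that value, and leaves the rest intact. Unlearning then ceases by itself. At high enough gain this makes up to $N-1$ random patterns, of unequal initial strengths, exact fixed points of $N$ binary neurons.

## LONG ABSTRACT

Kinouchi and Kinouchi proposed that dreaming weakens over-imprinted memories, and illustrated the idea by simulating six patterns in a network that unlearns its own activity. To our knowledge, convergence of unlearning has been proved only for substitute rules that omit this feedback between attractor dynamics and plasticity. Here we treat the coupled nonlinear system, with weak noise and with either a self-coupling or a gradual onset of sleep. For arbitrary patterns and weights, we prove that the permanent couplings follow

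$$\min(J_0,1/\gamma)+(1-1/T)^{t}\,(J_0-1/\gamma)_+,\qquad T=\tau(1+\eta_f/\eta_s).$$

Here $J_0$ is the initial matrix, $\gamma$ the gain, $\tau$ the recovery time, $\eta_f,\eta_s$ the two plasticity rates, and $t$ the time since permanent unlearning began. The error vanishes as a power of $\tau$, uniformly over times exponentially long in $\sqrt\tau$. The law determines which memories are weakened, how much each is replayed, and how fast. It also shows that the activity-driven anti-Hebbian rule reaches the projector matrix without access to the patterns, reinforcement, rescaling or a tuned stopping time.

*In the practical use of our intellect, forgetting is as important a function as recollecting* (William James).

## I. Introduction

Crick and Mitchison (1983) and Hopfield, Feinstein and Palmer (1983) suggested that a sleeping network repairs its memory by weakening the states $S$ that it spontaneously visits, through the rule $\Delta J_{ij}=-\eta S_iS_j$. Kinouchi and Kinouchi (2002) argued that the proper targets are over-imprinted memories. In their *James Machine*, a fast reversible anti-Hebbian term moves the network between states and a slow term weakens those states permanently. Their evidence for equalization was a simulation with three strong and three normal patterns, in which the benefit peaked at an intermediate dream time.

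Later work followed two lines. The first keeps the activity-driven rule and is mainly numerical. With binary neurons, unlearning makes $P$ random patterns exact fixed points up to $P\approx0.59N$, provided it is stopped within a certain window (Benedetti et al. 2022; 2023). Marinari, Rossi and Zamponi (2026) extend this line to bounded synapses. The Daydreaming rule removes the stopping problem by presenting the patterns again (Serricchio et al. 2025).

The second line obtains analytical results by changing the rule. Plakhov and Semenov (1994) unlearn the local fields evoked by independent random states. They prove that, for $P<N$, the *rescaled* matrix tends to the projector on the pattern space. Dotsenko et al. (1991) and Fachechi et al. (2019) study explicit matrix interpolations toward that projector, whose capacity has recently been analyzed by Stojnic (2026). Nokura (1996) and Takeuchi et al. (2026) subtract a high-temperature correlation matrix.

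We obtain a theorem for the activity-driven rule itself, in a network of graded neurons. Under the conditions of Sec. III, we show that:

1. Dreaming clips the synaptic spectrum at the inverse gain, whatever the number, correlations and weights of the patterns.
2. The excess imprinting decays exponentially, with an explicit time constant.
3. Further dreaming does not damage the result over exponentially long times.
4. Up to $N-1$ random patterns become exact fixed points in polynomial time.

Sec. II explains the mechanism and Sec. III defines the model. Sec. IV states the theorem and its consequences, and Sec. V proves it. Sec. VI gives predictions, and Sec. VII summarizes the results and their limits.

## II. Reformulating unlearning as spectral clipping

### A. What is removed?

Call $\ell=1/\gamma$ the *threshold*. If $J_0=\sum_k x_kv_kv_k^\top$ is the spectral decomposition of the initial matrix, put

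$$H=\min(J_0,\ell)=\sum_k\min(x_k,\ell)\,v_kv_k^\top,\qquad U=J_0-H=(J_0-\ell)_+ .$$

Dreaming removes the *excess* $U$. What remains, $H$, is the symmetric matrix nearest to $J_0$ in Frobenius norm with no eigenvalue above threshold.

### B. Why does the removal stop?

Small activity grows along modes above threshold and decays along modes below it. An anti-Hebbian synapse weakens only active modes, so a mode that reaches threshold should cease to be unlearned. The difficulty is that the activity is a single nonlinear trajectory. Its rank-one updates rotate the eigenvectors, and it can overshoot. We control these effects by a Lyapunov function that requires no description of the trajectory.

### C. Comparison with related ideas

Benedetti et al. (2023) observed numerically that binary unlearning flattens the top of the spectrum. They proposed algorithms that subtract computed eigenvectors, with measured capacities of about $0.55N$ and $0.57N$. This is the closest antecedent of our spectral picture. Adaptation toward a stability boundary appears in Moreau and Sontag (2003) and, for anti-Hebbian networks, in Magnasco et al. (2009). The projector matrix and its storage properties are due to Personnaz et al. (1985) and Kanter and Sompolinsky (1987).

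## III. Computational Model

### A. The dynamics

The activity $S(t)\in\mathbb R^N$ and the couplings $J=J^s+J^f$ evolve in parallel:

$$S(t+1)=g\big(\gamma_tJ(t)S(t)\big)+\zeta(t),\tag{1}$$

$$J^f(t+1)=(1-1/\tau)J^f(t)-\eta_fS(t)S(t)^\top,\tag{2}$$

$$J^s(t+1)=J^s(t)-a_tS(t)S(t)^\top.\tag{3}$$

Here $\tau\ge2$ is an integer. Permanent unlearning starts at a time $t_1$: $a_t=0$ for $t<t_1$ and $a_t=\eta_s>0$ afterwards. The original simulation has such a delay too. Equations (2) and (3) include the diagonal.

The sigmoid $g$ acts on each component, is continuously differentiable, and satisfies

$$|g(z)|\le\min(1,|z|),\qquad |g'(z)-1|\le2|z|.\tag{4}$$

Both $\tanh z$ and the original choice $z/(1+|z|)$ qualify. The noise vectors $\zeta(t)$, which we add to the model, are independent and uniform in the Euclidean ball of radius $\sigma$.

Initially $S(0)=0$, $J^f(0)=0$ and $J^s(0)=J_0$, where $J_0$ is **any** positive semidefinite matrix. The case of interest is

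$$J_0=J^H+\kappa I,\qquad J^H=\frac1{PN}\sum_{\mu=1}^PF^\mu\xi^\mu(\xi^\mu)^\top,\qquad \ell=\kappa+\lambda,\tag{5}$$

with patterns $\xi^\mu\in\{\pm1\}^N$, weights $F^\mu>0$, an optional self-coupling $\kappa\ge0$ and a clipping level $\lambda>0$. Then $H=\kappa I+\min(J^H,\lambda)$ and $U=(J^H-\lambda)_+$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The Frobenius inner product is $\langle\cdot,\cdot\rangle$ and the semidefinite order is $\preceq$.

### B. Three ways of falling asleep

Put $\ell_t=1/\gamma_t$ and $H_t=\min(J_0,\ell_t)$.

**Protocol 1 (constant gain).** Here $\ell_t=\ell$, $\eta_f>0$ and $t_1=\lceil\tau(1+\ln\tau)\rceil$. We assume

$$30\sqrt N\,\|U\|_F\le\ell.\tag{6}$$

In (5), this holds for any patterns, weights and $\lambda$ once $\kappa\ge30\sqrt N\|J^H\|_F$. The self-coupling acts as neuronal inertia: the argument of $g$ is $(1-h)S+h(J-\kappa I)S/\lambda$, with $h=\lambda/(\kappa+\lambda)$.

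**Protocol 2 (gradual onset).** The threshold falls linearly from $\ell_0=\max(\ell,\|J_0\|)$ to $\ell$ during $0\le t\le\tau$ and then stays there. Here $\eta_f>0$ and $t_1=\tau$. Neither (6) nor a self-coupling is needed.

**Protocol 3 (no fast synapses).** The threshold is as in Protocol 2, but $\eta_f=0$ and $t_1=0$. Only the Crick-Mitchison rule (3) acts.

## IV. Results and Discussion

### A. Effect of unlearning: the clipping law

**Theorem.** *For each protocol there is a constant $C_0$, bounded by a polynomial in $N$, $\|J_0\|$, $\gamma^{\pm1}$, $\eta_s^{\pm1}$ and (if $\eta_f>0$) $\eta_f^{\pm1}$, with the following property. Suppose that $0<\sigma\le\tau^{-2}$ and*

$$\delta:=C_0\left(\frac{\ln(1/\sigma)}{\tau}\right)^{1/8}\le1 .$$

*Put $T=\tau(1+\eta_f/\eta_s)$. With probability at least $1-\sigma$, all of the following hold.*

*(a) For all $t_1\le t\le1/\sigma$, we have $\|J(t)-H_t\|_F\le\delta$.*

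*(b) In Protocols 1 and 2, for the same times,*

$$\big\|J^s(t)-H-(1-1/T)^{t-t_1}U\big\|_F\le\delta .$$

*(c) If the noise is withdrawn at any time $t_2$ with $t_1+T\ln\tau\le t_2\le1/\sigma$, while plasticity continues, then $S(t)\to0$, $J^s(t)$ converges, and $\|J^s(t)-H\|_F\le\sqrt\delta$ for all $t\ge t_2$.*

For example, $\sigma=e^{-\sqrt\tau}$ gives an error $C_0\tau^{-1/16}$ up to time $e^{\sqrt\tau}$, whereas the relaxation time $T$ is linear in $\tau$. The rates $\eta_s,\eta_f$ need not be small or well separated.

The two kinds of synapse have distinct roles. The fast ones cancel the excess during sleep onset. The slow ones then take over that cancellation, while the total matrix stays near $H$.

### B. Equalization of over-imprinted patterns

Take orthogonal patterns in (5), so that $\xi^\mu$ is an eigenvector of $J^H$ with eigenvalue $F^\mu/P$. Apart from the constant self-coupling, the average stability of Kinouchi and Kinouchi is $\Lambda^\mu=N^{-2}(\xi^\mu)^\top(J^s-\kappa I)\xi^\mu$. With $F_c=P\lambda$, part (b) gives

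$$\left|NP\Lambda^\mu(t)-\min(F^\mu,F_c)-(1-1/T)^{t-t_1}(F^\mu-F_c)_+\right|\le P\delta .\tag{7}$$

For the weights $(3,3,3,1,1,1)$ and $F_c=1$, all six effective weights approach $1$ and remain there.

One point of the original account needs qualification. With overlaps $m^\mu=\xi^\mu\cdot S/N$, Eq. (3) gives exactly $\Lambda^\mu(t+1)-\Lambda^\mu(t)=-a_t\,m^\mu(t)^2$. The reported rise in the stability of normal patterns therefore requires a further convention, such as normalizing the matrix or removing its diagonal. Under (3), normal patterns gain only relative to the strong ones.

### C. Exact storage of $N-1$ patterns

Let waking recall use the usual binary dynamics without self-couplings, $S_i\leftarrow\operatorname{sign}\sum_{j\ne i}J^s_{ij}S_j$.

**Corollary.** *Take $P\le N-1$ independent uniform patterns with weights in $[1,F_{\max}]$, and fix the plasticity rates. In each protocol one can choose $\kappa$, $1/\lambda$, $\tau$ and $1/\sigma$ polynomially bounded in $N$ and $F_{\max}$, independently of the patterns, so that the following holds with probability $1-O(1/N)$. Every pattern is an exact fixed point of waking recall at every time in the nonempty interval $t_1+T\ln\tau\le t\le1/\sigma$.*

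*Proof.* Let $\Pi$ be the orthogonal projector on the span of the patterns. If $\lambda$ is at most the smallest positive eigenvalue of $J^H$, then $H=\kappa I+\lambda\Pi$. At the stated times, $\|J^s-H\|_F\le\delta+\|U\|_F/\tau\le2\delta$ for large $\tau$. Since $\Pi\xi^\mu=\xi^\mu$,

$$\Big|\xi_i^\mu\sum_{j\ne i}J^s_{ij}\xi_j^\mu-\lambda(1-\Pi_{ii})\Big|\le2\sqrt N\,\delta.\tag{8}$$

Let $X$ be the $N\times P$ pattern matrix, and let $X_i$ be $X$ without its $i$-th row $x_i^\top$. Rudelson and Vershynin (2009, Theorem 1.1) prove that an $n\times P$ matrix of independent uniform signs, with $n\ge P$, satisfies

$$\Pr\{s_{\min}\le x(\sqrt n-\sqrt{P-1})\}\le(Kx)^{n-P+1}+e^{-n/K}\qquad(x>0),$$

for an absolute constant $K$. Take $n=N-1$ and $x=N^{-2}$. With probability $1-O(1/N)$, we get $X_i^\top X_i\succeq I/(4N^5)$ for every $i$.

On this event $\lambda=1/(4N^7)$ is admissible, and the Sherman-Morrison formula gives

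$$1-\Pi_{ii}=\big(1+x_i^\top(X_i^\top X_i)^{-1}x_i\big)^{-1}\ge(1+4N^6)^{-1}.$$

Take $\kappa=30\sqrt N F_{\max}$ in Protocol 1 and $\kappa=0$ otherwise. With $\sigma=\tau^{-2}$, a polynomially large $\tau$ makes the error in (8) smaller than $\lambda(1-\Pi_{ii})$. ∎

Equation (8) also holds for correlated patterns. Its leading term is the same for every pattern, so the initial weights have been erased.

The load $(N-1)/N$ exceeds the value $0.59$ measured for binary activity-driven unlearning. It equals the load reached by the Plakhov-Semenov rule. That rule, however, shrinks every stored mode and needs rescaling. Here the limit has a fixed scale, and modes below an adjustable threshold are preserved.

## V. Proof of the clipping law

We first show that noise prevents any eigenvalue from rising appreciably above threshold. We then show that this one-sided bound determines the whole matrix.

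### A. Notation and elementary bounds

The letter $C$ denotes constants with the polynomial dependence stated in the theorem. They do not depend on $\tau$, $\sigma$ or $t$. Set

$$\varepsilon=C_*\big(\ln(1/\sigma)/\tau\big)^{1/4},\qquad \rho=1-1/\tau.$$

The constant $C_*\ge1$ is fixed in Lemma 2, and the constants preceding that choice do not depend on it. Since $\varepsilon\le C_*/C_0^2$, choosing $C_0$ last makes $\varepsilon$ as small as required. Note that $1/\tau\le\varepsilon^4$ and $\sigma\le\varepsilon^2$.

Define

$$B(t)=-J^f(t),\qquad E_t=J(t)-H_t,\qquad D_t=\ell_tI-H_t,$$

$$M_t=J(t)-\ell_tI=E_t-D_t,\qquad V_t=B(t)/\tau+H_t-H_{t+1}.$$

Then $B\succeq0$, $V_t\succeq0$ and $0\preceq D_{t+1}\preceq D_t\preceq\ell_tI$. With $c_t=\eta_f+a_t>0$,

$$E_{t+1}=E_t-c_tS(t)S(t)^\top+V_t.\tag{9}$$

Let $\theta$ be the first time at which $\|E_t\|_F>\ell/2$. For $t<\theta$, the spectrum of $\gamma_tJ(t)$ lies in $[-1/2,3/2]$.

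Taking traces in $B(t)+\sum_{s<t}a_sS(s)S(s)^\top=J_0-H_t-E_t$ bounds the trace of each term on the left. Moreover,

$$\operatorname{tr}B(t)=\eta_f\sum_{s<t}\rho^{t-1-s}|S(s)|^2,\qquad \rho^{\tau-1}\ge1/e.$$

Hence, for $t<\theta$,

$$\operatorname{tr}B(t)\le C,\qquad\sum_{t_1\le s<t}|S(s)|^2\le C,\qquad\sum_{\max(0,t-\tau)\le s<t}|S(s)|^2\le C.\tag{10}$$

In Protocol 3 the last bound follows from the second. Since $|S|\le\sqrt N+1$ always, (10) and $\|E_t\|_F\le C$ also hold at $t=\theta$. Finally, for $t<\theta$ and some $C_1\ge1$,

$$\operatorname{tr}V_t\le C/\tau,\qquad M_{t+1}\preceq M_t+(C_1/\tau)I.\tag{11}$$

### B. An unstable network cannot stay quiet

**Lemma 1.** *There are $\nu\in[1/C,1/4]$ and an integer $n\le C\ln(1/\sigma)/\varepsilon$ with the following property. With probability at least $1-\sigma$, every $t$ such that $1\le t\le1/\sigma$, $t<\theta$ and $\lambda_{\max}(M_t)\ge\varepsilon/2$ satisfies*

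$$\sum_{j=0}^{n-1}|S(t+j)|^2>\nu^2\varepsilon^2.\tag{12}$$

The proof uses the classical Lyapunov-Perron estimate to show that the set of trapped initial states is thin. Such thinness arguments are also used for escape from saddle points (Jin et al. 2017).

*Proof.* Put $w=\varepsilon/(4N\ell_0)$ and $n=1+\lceil\ln(N/\sigma^3)/\ln(1+w)\rceil$. Then $n/\tau\le C\varepsilon^3$, so we may assume $n/\tau\le\nu\varepsilon$ once $\nu$ is fixed.

Fix $t$ and condition on $\zeta(0),\dots,\zeta(t-2)$. This determines both coupling matrices up to time $t$, while $S(t)$ is uniform in a ball of radius $\sigma$. Suppose that $t$ meets the hypotheses, and call a trajectory *quiet* if (12) fails.

The matrix $L=\gamma_tJ(t)$ has an eigenvalue at least $1+2Nw$. Thus $(1,1+2Nw)$ contains at most $N-1$ eigenvalues, and some subinterval $(\beta-w,\beta+w)$ contains none. Let $Q\ne0$ be the spectral projector on the eigenvalues at least $\beta+w$. All other eigenvalues have modulus at most $\beta-w$.

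Fix the later noise. Consider two quiet trajectories $S,S'$ whose difference at time $t$ lies in the range of $Q$. For $0\le j<n$ put

$$d_j=S(t+j)-S'(t+j),\qquad R=\max_{j<n}\beta^{-j}|d_j|.$$

Let $W_j,W_j'$ be the two values of $\gamma_{t+j}J(t+j)$. Quietness, (2), (3) and (10) give

$$\|W_j-L\|,\ \|W_j'-L\|\le C(\nu^2\varepsilon^2+n/\tau)\le C\nu\varepsilon,$$

$$\|W_j-W'_j\|\le C\nu\varepsilon\sum_{i<j}|d_i|\le C\nu R\beta^j,$$

where we used $\beta-1\ge w$. By (4), vectors $z,z'$ satisfy

$$|g(z)-g(z')-(z-z')|\le2\max(|z|,|z'|)\,|z-z'|.$$

Both states have norm at most $\nu\varepsilon$, so these estimates yield

$$d_{j+1}=Ld_j+e_j,\qquad |e_j|\le C\nu\varepsilon R\beta^j\le\tfrac w4R\beta^j.$$

The last inequality fixes $\nu$.

Solve this recursion forward on the range of $I-Q$ and backward on the range of $Q$:

$$|(I-Q)d_j|\le\sum_{i<j}(\beta-w)^{j-1-i}|e_i|\le\tfrac14R\beta^j,$$

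$$|Qd_j|\le\beta^{j+1-n}|d_{n-1}|+\sum_{i=j}^{n-2}(\beta+w)^{j-i-1}|e_i|\le\beta^{j+1-n}|d_{n-1}|+\tfrac14R\beta^j.$$

It follows that $|d_0|\le R\le2\beta^{1-n}|d_{n-1}|\le\beta^{1-n}$.

Therefore, on each line parallel to a fixed vector in the range of $Q$, the quiet initial states have diameter at most $\beta^{1-n}$. The volumes of the unit balls in dimensions $N-1$ and $N$ have ratio at most $N$. By Fubini's theorem, the conditional probability of quietness is at most $N\beta^{1-n}/\sigma\le\sigma^2$. A union bound over $t$ finishes the proof. ∎

From now on we work on the event of Lemma 1. The rest of the argument is deterministic.

**Lemma 2.** *Let $t<\theta$ and $t\le1/\sigma$. In Protocol 1 assume also $t\ge\tau$. Then*

$$M_t\preceq\varepsilon I,\qquad |S(t)|^2\le C\varepsilon.\tag{13}$$

*Proof.* Put $p=\lfloor\varepsilon\tau/(2C_1)\rfloor\le\tau/4$. Suppose that $t>p$ and $\lambda_{\max}(M_t)>\varepsilon$. By (11), $\lambda_{\max}(M_s)\ge\varepsilon/2$ throughout $[t-p,t]$. Applying Lemma 1 to disjoint windows gives

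$$\sum_{t-p\le s<t}|S(s)|^2\ge\lfloor p/n\rfloor\nu^2\varepsilon^2\ge\frac{\varepsilon^4\tau}{C\ln(1/\sigma)}=\frac{C_*^4}{C}.$$

Fix $C_*$ so large that this contradicts (10). The first bound then holds for $t>p$ in every protocol. In Protocols 2 and 3 it also holds for $t\le p$, by (11) and $M_0\preceq0$.

Whenever $s<\theta$ and $M_s\preceq\varepsilon I$, (4) gives $|S(s+1)|\le(1+\varepsilon/\ell)|S(s)|+\sigma$. With $p'=\lceil\ell/\varepsilon\rceil\le\tau/4$, this implies

$$|S(t)|\le e^2\big(|S(s)|+p'\sigma\big)\qquad\text{for }\max(0,t-p')\le s\le t.$$

If $t<p'$, take $s=0$. Otherwise (10) supplies such an $s$ with $|S(s)|^2\le C/p'$. Since $p'\sigma\le C\varepsilon$, the second bound follows. ∎

### C. A Lyapunov function

On a time interval where $c_t=c$ is constant, define for $k=1$ or $k=4$

$$\Psi_t=\|E_t\|_F^2+kc\ell_t|S(t)|^2.$$

Let $t<\theta$, drop the time indices, and put $Z=M/\ell_t$. The spectrum of $Z$ lies in $[-3/2,1/2]$, and (4) gives $|S(t+1)|\le|(I+Z)S|+\sigma$. Expand (9), using $E=\ell_tZ+D$, $S^\top VS\ge0$ and $\ell_{t+1}\le\ell_t$:

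$$\begin{aligned}\Psi_{t+1}-\Psi_t\le{}&c\ell_t\,S^\top\big[(2k-2)Z+kZ^2\big]S-2c\,S^\top DS\\&+2\langle E,V\rangle+\|V\|_F^2+c^2|S|^4+C\sigma(|S|+\sigma).\end{aligned}\tag{14}$$

We first use this to control the initial bursts of activity at constant gain.

**Lemma 3.** *In Protocol 1, $\|E_t\|_F\le\ell/15$ and $\operatorname{tr}B(t)\le\ell/10$ for all $t\le\tau$.*

*Proof.* Take $k=1$, $u=\ell/(30\sqrt N)$ and $y_t=\eta_f|S(t)|^2$. Before $t_1$ we have $c=\eta_f$, $B=U-E$ and $V=B/\tau$. By convexity and (6),

$$2\langle E,V\rangle+\|V\|_F^2=\|\rho E+U/\tau\|_F^2-\|E\|_F^2\le u^2/\tau.$$

Since $D^2\preceq\ell D$, we also have $|MS|^2\le2\|E\|_F^2|S|^2+2\ell S^\top DS$. Thus (14) gives

$$\Psi_{t+1}\le(1+2y_t/\ell)\Psi_t+u^2/\tau+C\sigma.$$

We have $\Psi_0\le u^2$. Suppose that $\Psi_s\le4u^2$ for all $s\le t$, where $t<\tau$. Then $t<\theta$ and $\operatorname{tr}B(t)\le3\sqrt Nu=\ell/10$, so

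$$\sum_{s\le t}y_s\le e\operatorname{tr}B(t)+\Psi_t/\ell\le0.28\,\ell.$$

Hence $\Psi_{t+1}\le e^{0.56}(2u^2+C\sigma\tau)\le4u^2$, because $\sigma\tau\le1/\tau$ is small. By induction $\Psi_t\le4u^2$ for all $t\le\tau$, which gives both claims. ∎

Now take $k=4$ and define

$$\Phi_t=\|E_t\|_F^2+4c\ell_t|S(t)|^2+2\langle D_t,B(t)\rangle\ \ge\ \|E_t\|_F^2.$$

**Lemma 4.** *If $t<\theta$ and (13) holds, then*

$$\Phi_{t+1}-\Phi_t\le2\langle M_t,V_t\rangle+C\varepsilon\big(|S(t)|^2+\operatorname{tr}V_t+\sigma\big).\tag{15}$$

*Proof.* The polynomial $6z+4z^2$ is nonpositive on $[-3/2,0]$ and at most $8z$ on $[0,1/2]$. So the first term in (14) is at most $8c\varepsilon|S|^2$. By (11), (13) and $\sigma\le\varepsilon^2$, the last three terms are at most $C\varepsilon(|S|^2+\operatorname{tr}V+\sigma)$.

Next,

$$\langle E,V\rangle=\langle M,V\rangle+\langle D,B\rangle/\tau+\langle D_t,H_t-H_{t+1}\rangle.$$

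On an eigenvector of $J_0$ where $H_t$ and $H_{t+1}$ differ, the eigenvalue of $D_t$ is at most $\ell_t-\ell_{t+1}\le C/\tau$. The last inner product is therefore at most $C\varepsilon\operatorname{tr}V$.

Finally, (2) and $D_{t+1}\preceq D_t$ give

$$\langle D_{t+1},B(t+1)\rangle-\langle D_t,B(t)\rangle\le-\langle D,B\rangle/\tau+\eta_fS^\top DS.$$

Add twice this inequality to (14). The terms in $\langle D,B\rangle$ cancel, and the remaining term $-2(c-\eta_f)S^\top DS$ is nonpositive. ∎

### D. Completion of the proof

*The waiting period of Protocol 1.* Lemma 3 gives $\theta>\tau$. For $\tau\le t<\min(\theta,t_1)$, the identities $B=U-E$ and $DU=0$ give

$$\langle M,B\rangle=\langle M,U\rangle-\|E\|_F^2-\langle D,B\rangle,\qquad\langle M,U\rangle\le\varepsilon\operatorname{tr}U.$$

Thus $2\langle M,B\rangle\le C\varepsilon-\Phi_t$, and (15) becomes

$$\Phi_{t+1}\le\rho\Phi_t+C\varepsilon\big(|S(t)|^2+1/\tau\big).$$

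Lemmas 2 and 3 give $\Phi_\tau\le\ell^2/225+\ell^2/5+C\varepsilon$. We iterate, using (10) to bound $\sum_{s<t}\rho^{t-1-s}|S(s)|^2$, and obtain

$$\Phi_t\le0.21\,\ell^2\rho^{t-\tau}+C\varepsilon\qquad\text{for }\tau\le t\le\min(\theta,t_1).$$

This is less than $\ell^2/4$, so $\theta>t_1$. Since $\rho^{t_1-\tau}\le1/\tau$, we also have $\Phi_{t_1}\le C\varepsilon$.

*Part (a).* Put $t_0=t_1$ in Protocol 1. In the other protocols put $t_0=0$, where $\Phi_0=0$. In all cases $\Phi_{t_0}\le C\varepsilon$. The single change of $c$ at $t_1$ alters $\Phi$ by at most $C\varepsilon$, by (13).

Let $t_0\le t\le\min(\theta,1/\sigma)$. By (10), $\sum_{t_0\le s<t}|S(s)|^2\le C$. Taking traces in (9) then gives

$$\sum_{t_0\le s<t}\operatorname{tr}V_s=\operatorname{tr}(E_t-E_{t_0})+\sum_{t_0\le s<t}c_s|S(s)|^2\le C.$$

Since $V_s\succeq0$, we have $\langle M_s,V_s\rangle\le\varepsilon\operatorname{tr}V_s$. Summing (15) yields

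$$\|E_t\|_F^2\le\Phi_t\le C\varepsilon.\tag{16}$$

For small $\varepsilon$ this excludes $\theta\le1/\sigma$. Part (a) follows by taking $C_0$ large.

*Part (b).* Put $r=\eta_s/\eta_f$, $q=1-1/T$ and $Y_t=E_t+(1+r)B(t)$. For $t\ge t_1$, the activity cancels exactly between (2) and (9):

$$Y_{t+1}=Y_t-rB(t)/\tau=qY_t+E_t/T.$$

Also $Y_{t_1}=(1+r)U-rE_{t_1}$. If $\Delta=C\sqrt\varepsilon$ is the bound on $\|E_t\|_F$ from (16), then

$$\|Y_t-(1+r)q^{t-t_1}U\|_F\le(1+r)\Delta.$$

Hence $\|B(t)-q^{t-t_1}U\|_F\le2\Delta$. Since $J^s-H=E+B$, part (b) holds with error $3\Delta\le\delta$.

*Part (c).* Parts (a) and (b), with the errors just obtained, give $\|J^s(t_2)-H\|_F\le C\sqrt\varepsilon$. For all $t\ge t_2$ we have $J(t)\preceq J^s(t)\preceq J^s(t_2)$. Thus $M_t\preceq\varepsilon'I$ for all $t\ge t_0$, where $\varepsilon'=C\sqrt\varepsilon$.

The amplitude bound of Lemma 2, Lemma 4 and the summation leading to (16) use no randomness beyond such an upper bound on $M_t$. They therefore apply with $\varepsilon'$ in place of $\varepsilon$. The noise terms in (15) stop at $t_2$, so there is no longer a restriction on $t$.

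We obtain $\theta=\infty$ and $\|E_t\|_F\le C\sqrt{\varepsilon'}$ for $t\ge t_0$. By (10), $\sum_t|S(t)|^2<\infty$, so $S(t)\to0$ and $J^s(t)$ converges. The calculation in (b), or $J^s=J$ in Protocol 3, gives $\|J^s(t)-H\|_F\le C\varepsilon^{1/4}\le\sqrt\delta$ for $t\ge t_2$. ∎

## VI. Some predictions of the clipping law

These statements follow from the theorem for orthogonal patterns. Their application to sleeping animals is a conjecture.

**Prediction 1: Replay is proportional to excess imprinting.**

In Protocols 1 and 2, subtracting (a) from (b) gives

$$\Big|NP\eta_f\sum_{s<t}\rho^{t-1-s}m^\mu(s)^2-(1-1/T)^{t-t_1}(F^\mu-F_c)_+\Big|\le2P\delta.$$

Every pattern whose remaining excess exceeds the error is thus present in the recent activity. The dream does not finish with the strongest memory before turning to the next.

**Prediction 2: Excitability, rather than dream duration, sets the final memory strength.**

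By (7), the final weight is $\min(F^\mu,F_c)$ up to the stated error. Kinouchi and Kinouchi predicted that too much REM-sleep damages memory. In our regime, prolonging the dream within the stated time range is harmless, whereas raising the gain lowers $F_c$.

**Prediction 3: Stronger short-term suppression slows permanent unlearning.**

The time $T=\tau(1+\eta_f/\eta_s)$ increases with $\eta_f$. It is the same for all over-imprinted patterns, and the final matrix $H$ depends on neither plasticity rate.

## VII. Summary and Conclusion

**a) A solution of the coupled dynamics.** The equalization seen in a six-pattern simulation is replaced by a proved law for the whole synaptic matrix, valid for arbitrary patterns and weights.

**b) Unlearning without a tuned stopping time.** The neuronal gain ends the process. The result persists for exponentially long times with noise, and forever once the noise is withdrawn.

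**c) Exact storage by the activity-driven rule.** Driven by graded neurons, the rule $\Delta J_{ij}=-\eta S_iS_j$ stabilizes up to $N-1$ random patterns in polynomial time.

**d) Limits of the result.** The theorem needs weak noise, plastic diagonal couplings and one of the three protocols. It requires $\tau$ to exceed a polynomial in $N$ whose degree we have not optimized, so it does not cover the original simulation values $N=\tau=100$. After sleep onset the activity is small and may mix several patterns. We prove nothing about chaos, dream acceleration, or unlearning with binary neurons.
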